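\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\U}{\mathcal U}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\title[Coincident root loci with two multiplicities]{The Hilbert series of a coincident root locus with two multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the Hilbert series of the variety of monic polynomials with $a$ roots of one multiplicity and $b$ roots of another, for all $a,b$ and all multiplicities. Equivalently, we find the Hilbert series of the algebra of deformed Newton sums at every positive rational value of the parameter. These are the values excluded in the work of Sergeev and Veselov. The proof identifies the ideal along which two such loci meet in terms of a simple module over a rational Cherednik algebra. We also obtain the Hilbert series of the reduced arc scheme of the curve $y^r=x^s$ for all coprime $r$ and $s$.
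\end{abstract}

\maketitle

\section*{Introduction}

In 1857, Cayley~\cite{Ca} asked for the conditions under which a polynomial has roots of prescribed multiplicities. For a partition $\lambda$ of $d$, the \emph{coincident root locus} $X_\lambda\subset\C^d$ consists of the monic polynomials $\prod_i(t-\xi_i)^{\lambda_i}$. Its coordinate ring is a quotient of the ring of symmetric polynomials in $d$ variables and is graded by the degree in the roots. Its Hilbert series therefore tells us how many independent conditions there are in each degree. For equations of these loci, we refer to~\cite{We} and~\cite{Ch}. \\

This article deals with the partitions $\lambda=(r^a,s^b)$. The coordinate ring is then the algebra $N_{a,b}$ generated by the \emph{deformed Newton sums}
\[r(z_1^k+\cdots+z_a^k)+s(w_1^k+\cdots+w_b^k),\qquad k\geq1.\]
It depends on the multiplicities only through $\kappa:=s/r$, so we may assume that $r$ and $s$ are coprime. The same algebra is defined for complex $\kappa\ne0$. Sergeev and Veselov~\cite{SV1} showed that, if $\kappa$ is not a positive rational number, it is described by first order \emph{quasi-invariance} conditions. They obtained the generic Hilbert series
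\begin{equation}\label{Generic}
\frac1{(q)_a}\sum_{i=0}^b\frac{q^{i(a+1)}}{(q)_i},\qquad (q)_n:=(1-q)\cdots(1-q^n).
\end{equation}
The excluded values of $\kappa$ are exactly those which come from Cayley's problem, and there~\eqref{Generic} is in general false. \\

Feigin, Jimbo, Miwa and Mukhin~\cite{FJMM} treated $\lambda=(r,1^b)$ using Jack polynomials. Kasatani, Miwa, Sergeev and Veselov~\cite{KMSV} pointed to the whole family $(r^a,s^b)$ as a natural next case, and found a basis of the ideal and the Hilbert series for $(2^2,1^b)$. For $s=1$, the algebra $N_{a,b}$ is a module over a spherical rational Cherednik algebra of $S_d$~\cite{Fe}. If moreover $b<r$, this module has minimal support and its character is given by~\cite{EGL}. These results are applied to deformed Newton sums in~\cite{BCES} and~\cite{ER}. We know of no earlier formula for general $a$ and $b$ when $r,s\geq2$. \\

To state our formula, let $s_\mu$ be the Schur function of a partition $\mu$, and let $\ct(\mu):=\sum_{(i,j)\in\mu}(j-i)$, so that $\ct((b))=\binom b2$. Define integers $m^{(r)}_\mu$ by
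\[\prod_{i\geq1}(1+X_i+\cdots+X_i^{r-1})=\sum_\mu m_\mu^{(r)}s_\mu(X).\]
By the dual Cauchy identity, $m_\mu^{(r)}=(-1)^{|\mu|}s_{\mu'}(\epsilon,\ldots,\epsilon^{r-1})$ for a primitive $r$th root of unity $\epsilon$. Put
\begin{equation}\label{DefG}
G^{r,s}_{a,b}:=\frac1{(q)_a}\sum_{|\mu|=b}m_\mu^{(r)}\,q^{\frac sr\left(\binom b2-\ct(\mu)\right)}\,s_\mu(1,q^{a+1},q^{a+2},\ldots).
\end{equation}
Theorem~\ref{ThmMain} states that, for all coprime $r,s\geq1$ and all $a,b\geq0$, the Hilbert series of $N_{a,b}$ is
\[\sum_{j=0}^{\lfloor b/r\rfloor}G^{r,s}_{a+js,\,b-jr}-\sum_{j=1}^{\lfloor b/r\rfloor}G^{s,r}_{b-jr,\,a+js}.\]

The loci with a fixed value of $ra+sb$ should be studied together. Indeed, the coordinate ring of their union is dual to a graded piece of the ring of functions on the reduced arc scheme of $y^r=x^s$. Hilbert series of arc schemes are studied in~\cite{BMS}. In Theorem~\ref{ThmArcs}, we compute this series for the reduced scheme; the nilpotent structure is not treated here. \\

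Both results follow from Theorem~\ref{ThmIdeal}. It says that the functions on one locus which extend by zero to the loci with fewer roots of multiplicity $s$ are precisely the quasi-invariants with coefficients in the simple submodule of a polynomial representation of a rational Cherednik algebra. The proof uses the right ideal of differential operators with quasi-invariant values. This ideal, and the shift operators in it, come from the work of Berest and Chalykh~\cite{BC}. We deduce from Gabber's theorem~\cite{Ga} that the ideal is projective, as happens for cuspidal curves~\cite{SS}. \\

Section~\ref{Loci} introduces the loci and the deformed Calogero--Moser operator. Section~\ref{Cherednik} collects the facts on Cherednik algebras that we use. In Section~\ref{Ideal}, we identify the ideal along which the loci meet, and in Section~\ref{Character}, we compute its Hilbert series. Section~\ref{Series} contains the two formulas and some examples.

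\section{Coincident root loci with two multiplicities}\label{Loci}

Fix coprime positive integers $r,s$ and put $\kappa=s/r$. For $a,b\geq0$, let
\[A:=\C[z_1,\ldots,z_a]^{S_a},\qquad O=O_{a,b}:=A\otimes\C[w_1,\ldots,w_b]^{S_b}.\]
A point of $\operatorname{Spec}O$ is a pair of monic polynomials $\pi(t)=\prod_i(t-z_i)$ and $\rho(t)=\prod_j(t-w_j)$. We write $\delta:=\prod_{i,j}(z_i-w_j)$ for their resultant. Let $\Lambda:=\C[p_1,p_2,\ldots]$ with $\deg p_k=k$, and define
\[\varphi=\varphi_{a,b}:\Lambda\longrightarrow O,\qquad p_k\longmapsto r\sum_iz_i^k+s\sum_jw_j^k.\]
Its image $N=N_{a,b}$ is generated by the coefficients of $\pi^r\rho^s$. In particular, $O$ is a finite $\Lambda$-module. We put
\[K_{a,b}:=\ker\varphi_{a,b},\qquad K^-_{a,b}:=\bigcap_{j\geq1}K_{a+js,\,b-jr},\]
with the convention that $K_{a,b}=\Lambda$ for $b<0$. The algebra of \emph{quasi-invariants} is
\[Q:=\{F\in O\mid (s\partial_{z_i}-r\partial_{w_j})F=0\text{ on }z_i=w_j\text{ for all }i,j\}.\]
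It contains $N$ and $\delta^2O$. \\

Denote all the variables $z_i,w_j$ by $\xi_\alpha$, with mass $m_\alpha=r$ for the $z_i$ and $m_\alpha=s$ for the $w_j$. The \emph{deformed Calogero--Moser operator} is
\[L:=\sum_\alpha\frac{\partial_\alpha^2}{m_\alpha}-\frac2{rs}\sum_{\alpha<\beta}\frac{m_\beta\partial_\alpha-m_\alpha\partial_\beta}{\xi_\alpha-\xi_\beta}.\]
The next lemma is a rational version of facts from~\cite{SV1} and~\cite{SV2}.

\begin{lem}\label{LemL}
\begin{enumerate}
\item We have $L(Q)\subset Q$. If $a,b\geq1$, then $L(\delta^2)$ does not vanish identically on $z_1=w_1$.
\item For each $d$, there is an operator $L_d$ on $\Lambda$ such that $L\circ\varphi_{a,b}=\varphi_{a,b}\circ L_d$ whenever $ra+sb=d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\in Q$. By symmetry and quasi-invariance, $LF$ is a polynomial. Near a general point of $z_1=w_1$, we use the coordinate $x=z_1-w_1$ and coordinates $y_k$ consisting of $(rz_1+sw_1)/(r+s)$ and the remaining variables. Quasi-invariance means that $F$ has no term linear in $x$. We have
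\[L=\Big(\frac1r+\frac1s\Big)\Big(\partial_x^2-\frac2x\partial_x\Big)+L_y+V,\]
where $L_y$ is a constant coefficient operator in the $y_k$, and $V$ is a regular vector field. The function $V(x)$ is a linear combination of the $\frac1{z_1-\xi_\beta}-\frac1{w_1-\xi_\beta}$, so it vanishes on $x=0$. Up to terms independent of $x$, each $V(y_k)$ is a linear combination of the $\frac r{z_1-\xi_\beta}+\frac s{w_1-\xi_\beta}$, which have no term linear in $x$. Finally, $\partial_x^2-\frac2x\partial_x$ sends $x^3$ to $0$ and $x^2$ to $-2$. This proves (1). \\

For (2), write $p_k$ also for its image and put $p_0=d$. Since $rs+m^2=(r+s)m$ for $m\in\{r,s\}$, we find
\[Lp_k=\frac k{rs}\Big((k-1)(r+s)p_{k-2}-\sum_{i+j=k-2}p_ip_j\Big)\]
for $k\geq2$, while $Lp_1=0$ and $\sum_\alpha m_\alpha^{-1}\partial_\alpha p_k\,\partial_\alpha p_l=kl\,p_{k+l-2}$. These expressions depend on $(a,b)$ only through $d$, and the chain rule defines $L_d$.
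\end{proof}

We will also need functions which extend by zero to the other loci.

\begin{lem}\label{LemConductor}
Assume that $r\geq2$. Let $(\pi,\rho)$ be a point such that $\rho$ has simple roots and is coprime to $\pi$. Then there exists $\gamma\in O$, non-zero at this point, with $\gamma O\subset\varphi(K^-_{a,b})$.
\end{lem}

\begin{proof}
Consider the finite $\Lambda$-algebra $R:=\prod_{0\leq j\leq b/r}O_{a+js,b-jr}$, and let $\mathfrak m\subset\Lambda$ be the maximal ideal under our point. Any point $(\pi_1,\rho_1)$ of $\operatorname{Spec}R$ over $\mathfrak m$ satisfies $\pi_1^r\rho_1^s=\pi^r\rho^s$ and $\deg\rho_1\leq b$. As $r\nmid s$, every root of $\rho$ is a root of $\rho_1$. Hence $(\pi_1,\rho_1)=(\pi,\rho)$. A tangent vector $(\dot\pi,\dot\rho)$ to the fiber satisfies $r\dot\pi/\pi+s\dot\rho/\rho=0$ with $\deg\dot\pi<a$ and $\deg\dot\rho<b$, so it is zero. Thus $R/\mathfrak mR=\C$. By Nakayama's lemma, there is a $g\in\Lambda\setminus\mathfrak m$ such that $gR$ lies in the image of $\Lambda$. Applying this to the elements $(F,0,\ldots,0)$ shows that $\gamma=\varphi(g)$ works.
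\end{proof}

\section{Rational Cherednik algebras and their polynomial representation}\label{Cherednik}

Let $\tau_{jk}$ denote a transposition. The \emph{rational Cherednik algebra} $H=H_\kappa(S_b)$ is the algebra of operators on $\C[w]=\C[w_1,\ldots,w_b]$ generated by $S_b$, the $w_j$ and the commuting Dunkl operators
\[D_j=\partial_{w_j}-\kappa\sum_{k\neq j}\frac{1-\tau_{jk}}{w_j-w_k}.\]
For a polynomial $f$ in one variable and $j\neq k$, we have
\begin{equation}\label{Commutator}
[D_j,f(w_k)]=\kappa\,\frac{f(w_j)-f(w_k)}{w_j-w_k}\,\tau_{jk}.
\end{equation}
Let $\e$ be the symmetrizing idempotent and $B_w:=\e H\e$. Elements of $H\e$ act faithfully on symmetric polynomials as differential operators with rational coefficients. For the filtration by order, the principal symbol $\sigma$ identifies $\gr H\e$ with $\C[w,\omega]$ and $\gr B_w$ with $\C[w,\omega]^{S_b}$, where $\omega_j=\sigma(\partial_{w_j})$, see~\cite{EG}. Since $\kappa>0$, we have $H\e H=H$ by~\cite[Corollary 4.2]{BE}. So $M\mapsto\e M$ is an equivalence from $H$-modules to $B_w$-modules, $H\e$ is projective over $B_w$, and $B_w$ has finite global dimension. \\

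The classes of the standard modules $\Delta(\mu)=\C[w]\otimes\mu$, for the partitions $\mu$ of $b$, form a basis of the Grothendieck group of category $\mathcal O$, and $\Delta((b))=\C[w]$, see~\cite{GGOR}. We grade the modules in $\mathcal O$ by the generalized eigenvalues of $\sum_jw_jD_j+\kappa\sum_{j<k}(1-\tau_{jk})$. On $\C[w]$, this gives the usual grading, and $\Delta(\mu)$ is generated in degree $\kappa(\binom b2-\ct(\mu))$. \\

For $r\geq2$, let $\mathfrak i\subset\C[w_1,\ldots,w_r]$ be the maximal proper $H_\kappa(S_r)$-submodule, and put
\[I:=\bigcap_{g\in S_b}g\big(\mathfrak i\,\C[w]\big)\quad\text{if }b\geq r,\qquad I:=\C[w]\quad\text{if }b<r.\]

\begin{prop}\label{PropSocle}
\begin{enumerate}
\item Every proper submodule of $\C[w]$ vanishes at the points having $\lfloor b/r\rfloor$ disjoint groups of $r$ equal coordinates.
\item For $r\geq2$, the ideal $I$ is the unique simple submodule of $\C[w]$.
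\item For $r\geq2$ and $n>s$, the coefficient $g_n$ of $t^n$ in $\prod_{j=1}^r(1-w_jt)^\kappa$ lies in $\mathfrak i$.
\item For $r\geq2$, we have $[I]=\sum_{|\mu|=b}m_\mu^{(r)}[\Delta(\mu)]$.
\end{enumerate}
\end{prop}

\begin{proof}
If $r=1$ or $b<r$, then $\C[w]$ is simple~\cite{DJO}. Otherwise, (1) and (2) are part of the description of all submodules of $\C[w]$ in~\cite[Theorem 5.10 and its proof]{ES}. \\

For (3), let $f_{i,n}$ be the coefficient of $t^n$ in $(1-w_it)^{-1}\prod_{j=1}^r(1-w_jt)^\kappa$. The $f_{i,s}$ are killed by all Dunkl operators, see~\cite{Du} or~\cite{CE}, so they generate a proper submodule and lie in $\mathfrak i$. We conclude by induction, using $ng_n=-\kappa\sum_iw_if_{i,n-1}$ and $f_{i,n}=g_n+w_if_{i,n-1}$. \\

If $r=2$, then $I=\prod_{j<k}(w_j-w_k)^s\,\C[w]\simeq\Delta((1^b))$, which gives (4). If $r\geq3$, then by~\cite[Theorem 6.11]{Ro}, category $\mathcal O$ is equivalent to the category of polynomial representations of degree $b$ of quantum $GL_b$ in quantum characteristic $r$, and $\Delta(\mu)$ corresponds to the Weyl module with character $s_\mu$. By (2) and contravariant duality, $I$ corresponds to the unique simple quotient of the $b$th quantum symmetric power. This power has a basis of monomials $X^\alpha$, and a Chevalley generator moves one unit from an exponent $\alpha_i$ to a neighboring one, with a coefficient that vanishes exactly when $r\mid\alpha_i$. Hence, the monomials with some exponent at least $r$ span a submodule. The quotient is simple, because its weight spaces are one-dimensional and any two of its monomials are connected by such moves. Its character is $\sum_{|\mu|=b}m_\mu^{(r)}s_\mu$.
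\end{proof}

Exchanging $(r,a,z)$ and $(s,b,w)$, we obtain the spherical subalgebra $B_z$ of $H_{1/\kappa}(S_a)$. It is contained in the ring $\mathcal D(A)$ of all differential operators on the polynomial ring $A$. We will use the three spaces of differential operators
\[B:=B_z\otimes B_w\ \subset\ \widetilde B:=\mathcal D(A)\otimes B_w\ \subset\ E:=\mathcal D(A)\otimes H\e,\]
all filtered by order. With $\zeta_i=\sigma(\partial_{z_i})$, we have $\gr B=\C[z,\zeta,w,\omega]^{S_a\times S_b}$. The ring $\gr E$ consists of the functions on $T^*(\operatorname{Spec}A\times\C^b)$, and $\gr\widetilde B=(\gr E)^{S_b}$. Like $B_w$, the algebra $B$ is Noetherian of finite global dimension. Since $\operatorname{ad}\delta$ is locally nilpotent, $B[\delta^{-1}]=\bigcup_n\delta^{-n}B$ is an algebra.

\begin{lem}\label{LemRegular}
Let $(\mathcal F,f)$ be one of $(B,\delta)$, $(\widetilde B,\delta)$ and $(E,\pi(w_j))$. If $\theta\in f^{-n}\mathcal F$ sends $O$ into $\C[z,w]$, then $\theta\in\mathcal F$.
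\end{lem}

\begin{proof}
At a general point of a hyperplane $z_i=w_j$, the elementary symmetric functions of the $z$ and of the $w$ are local coordinates. So $\theta$ has regular coefficients there. Its symbol lies in $f^{-n}\gr\mathcal F$ and has no pole along $f=0$, hence lies in $\gr\mathcal F$. We subtract an element of $\mathcal F$ with this symbol and use induction on the order.
\end{proof}

Both $\gr B$ and $\gr\widetilde B$ have the form $\C[T^*\C^n]^\Gamma$ for a permutation group $\Gamma$. Gabber's theorem~\cite{Ga} says that the radical ideal of the characteristic variety of a finitely generated left or right module is closed under the Poisson bracket. We use it in the following form.

\begin{lem}\label{LemGabber}
Let $Y$ be an irreducible component of the preimage in $T^*\C^n$ of such a characteristic variety, and let $\Gamma_Y\subset\Gamma$ be its pointwise stabilizer. If two $\Gamma_Y$-invariant polynomials vanish on $Y$, then so does their Poisson bracket.
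\end{lem}

\begin{proof}
A general point of $Y$ has stabilizer $\Gamma_Y$ and lies on no other component. The Poisson map $T^*\C^n/\Gamma_Y\to T^*\C^n/\Gamma$ is \'etale at this point. So the ideal of $Y$ is locally generated by the radical ideal of the characteristic variety, and the Leibniz rule gives the claim.
\end{proof}

\section{The ideal along which coincident root loci meet}\label{Ideal}

In this section and the next, we assume that $r\geq2$. We put
\[O_I:=A\otimes\e I\subset O,\qquad Q_I:=Q\cap O_I.\]
Our aim is to show that $Q_I=\varphi(K^-_{a,b})$. Let $\U$ be the algebra of operators generated by $N$ and $L$, and consider the graded right ideal
\[P:=\{\theta\in B\mid\theta(O)\subset Q\}.\]
It contains $\delta^2$, and it is stable under left multiplication by $Q$. The sums of the squares of the Dunkl operators give an element $L_0\in B$ with
\[L=L_0-2\sum_{i,j}\frac{r^{-1}\partial_{z_i}-s^{-1}\partial_{w_j}}{z_i-w_j}.\]
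Invariant polynomial vector fields belong to $B$, so $L\in\delta^{-1}B$. By Lemma~\ref{LemL} and Lemma~\ref{LemRegular}, it follows that $\U P\subset P$.

\begin{prop}\label{PropProjective}
The module $P$ is finitely generated over $\U$ and projective over $B$.
\end{prop}

For the proof, we need to know the symbols of elements of $P$. Let
\[X:=\frac2r\sum_i\zeta_i\partial_{z_i}+\frac2s\sum_j\omega_j\partial_{w_j}.\]
If $\theta$ has order at most $k$ and symbol $\sigma_k(\theta)$ in order $k$, then $[L,\theta]$ and $[L_0,\theta]$ have order at most $k+1$ and symbol $X\sigma_k(\theta)$ in that order.

\begin{lem}\label{LemSymbols}
We have $\gr P=\delta\mathfrak a$ for an ideal $\mathfrak a\subset\gr B$ whose zeros lie in
\[Z:=\bigcup_{i,j}\{z_i=w_j,\ \zeta_i/r=\omega_j/s\}.\]
\end{lem}

\begin{proof}
For $\theta\in P$, the operator $(z_i-w_j)^{-1}(s\partial_{z_i}-r\partial_{w_j})\theta$ sends $O$ into $\C[z,w]$. It is thus regular at a general point of $z_i=w_j$. Taking symbols, we see that $\delta$ divides $\sigma(\theta)$. Following the construction of shift operators in~\cite{BC}, define $S_0:=\delta^2$ and $S_{k+1}:=LS_k-S_kL_0$, which are elements of $P$. The symbol of $L-L_0$ is $-X(\delta)/\delta$. By induction, $S_k$ has order at most $k$ and $\sigma_k(S_k)=\delta X^k(\delta)$. Therefore, at a zero of $\mathfrak a$, the polynomial
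\[\exp(tX)\delta=\prod_{i,j}\big(z_i-w_j+2t(\zeta_i/r-\omega_j/s)\big)\]
vanishes identically in $t$, and so does one of its factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropProjective}]
For $k+l\geq1$, the symbol of $(\operatorname{ad}L)^l\varphi(p_{k+l})\in\U$ is a non-zero multiple of
\[r\sum_iz_i^k(\zeta_i/r)^l+s\sum_jw_j^k(\omega_j/s)^l.\]
These are the moments of finitely many positive masses in $\C^2$. By interpolation, they vanish simultaneously only at the origin. So $\gr B$ is a finite module over the algebra generated by finitely many of them, and the same holds for $\gr P$. Lifting generators proves the first statement. \\

For $n>0$, the module $\Ext^n_B(P,B)$ has a good filtration whose associated graded module is a subquotient of $\Ext^n_{\gr B}(\gr P,\gr B)$, see~\cite[Appendix D]{HTT}. By Lemma~\ref{LemSymbols}, $\gr P$ is free outside $Z$. Hence, if $\Ext^n_B(P,B)\neq0$, there is a component $Y$ as in Lemma~\ref{LemGabber} on which $z_i=w_j$ and $\zeta_i/r=\omega_j/s$ for some $i,j$. Let $\bar z,\bar\zeta,\bar w,\bar\omega$ be the averages of $z_i,\zeta_i,w_j,\omega_j$ over $\Gamma_Y$, and let $n_1$ and $n_2$ be the sizes of the orbits of $i$ and $j$. Then $\bar z-\bar w$ and $\bar\zeta/r-\bar\omega/s$ are $\Gamma_Y$-invariant and vanish on $Y$, but
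\[\{\bar\zeta/r-\bar\omega/s,\ \bar z-\bar w\}=\frac1{rn_1}+\frac1{sn_2}\neq0.\]
This contradicts Lemma~\ref{LemGabber}. So all these Ext groups vanish. As $P$ is finitely generated and has finite projective dimension, it is projective.
\end{proof}

\begin{cor}\label{CorTensor}
Multiplication gives isomorphisms
\[P\otimes_BO_I\simeq Q_I\qquad\text{and}\qquad P\otimes_B\widetilde B\simeq\widetilde P:=\{\theta\in\widetilde B\mid\theta(O)\subset Q\}.\]
\end{cor}

\begin{proof}
If $ab=0$, then $P=B$ and $Q=O$, so assume that $a,b\geq1$. Since $\delta^2\in P$, every homomorphism $P\to B$ is left multiplication by an element of $B[\delta^{-1}]$. The dual basis lemma gives
\[1=\sum_k\theta_k\theta_k',\qquad\theta_k\in P,\quad\theta_k'\in B[\delta^{-1}],\quad\theta_k'P\subset B.\]
We claim that $\theta_k'(Q)\subset O$. Let $F\in Q$ and $\gamma:=L(\delta^2)\in Q$. For $n\geq1$, the function $\gamma^nF$ is the value at $1$ of the operator $\gamma^{n-1}F\circ L\circ\delta^2\in P$. Thus $\theta_k'(\gamma^nF)\in O$. For large $m$, expanding $(\operatorname{ad}\gamma)^m\theta_k'=0$ now shows that $\gamma^m\theta_k'(F)\in O$. But $\theta_k'(F)\in O[\delta^{-1}]$, and $\gamma$ is coprime to $\delta$ by Lemma~\ref{LemL}. This proves the claim. \\

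The resultant $\delta$ is monic as a polynomial in the generator $z_1\cdots z_a$ of $A$, so it is not a zero divisor on $O/O_I$. For $F\in Q_I$, we thus have $\theta_k'(F)\in O\cap O_I[\delta^{-1}]=O_I$. The inverse of the first map is then $F\mapsto\sum_k\theta_k\otimes\theta_k'(F)$. For $\theta\in\widetilde P$, the claim and Lemma~\ref{LemRegular} give $\theta_k'\theta\in\widetilde B$, and the inverse of the second map is $\theta\mapsto\sum_k\theta_k\otimes\theta_k'\theta$.
\end{proof}

We can now describe the ideal.

\begin{theo}\label{ThmIdeal}
For $r\geq2$ and all $a,b\geq0$, we have
\[\varphi_{a,b}(K^-_{a,b})=\varphi_{a,b}(K_{a+s,b-r})=Q_I.\]
\end{theo}

\begin{proof}
The first space is contained in the second. We show that the second is contained in $Q_I$, which is clear if $b<r$. Let $b\geq r$ and $f\in K_{a+s,b-r}$. The substitution
\[p_k\longmapsto r\sum_iz_i^k+s\sum_{j>r}w_j^k+p_k\]
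sends $f$ into $O_{a,b-r}\otimes K_{s,0}$, and we recover $\varphi(f)$ by applying $\varphi_{0,r}$ to the second factor. The ideal $K_{s,0}$ is generated by the coefficients of $t^n$, for $n>s$, in $\exp(-\sum_kp_kt^k/rk)$. Their images under $\varphi_{0,r}$ are the polynomials $g_n\in\mathfrak i$ of Proposition~\ref{PropSocle}. Hence $\varphi(f)\in A\otimes\mathfrak i\,\C[w]$. Since $\varphi(f)$ is symmetric and quasi-invariant, it lies in $Q_I$. \\

It remains to show that $M:=\varphi(K^-_{a,b})$ contains $Q_I$. By Lemma~\ref{LemL}, the ideal $K^-_{a,b}$ is stable under $L_{ra+sb}$, so $M$ is a $\U$-submodule of $Q$. Put
\[\mathfrak c:=\{\gamma\in O\mid\gamma O\subset M\},\qquad P_0:=\U\mathfrak cB.\]
Then $P_0\subset P$ and $P_0O\subset M$. By Proposition~\ref{PropProjective}, $P$ is generated over $\U$ by operators $\theta$ of order less than some $m$. For $\gamma\in\mathfrak c$, the identity $(\operatorname{ad}\gamma)^m\theta=0$ gives $\theta\gamma^m\in\gamma B\subset P_0$. Therefore, the two-sided ideal
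\[J:=\{\beta\in B\mid P\beta\subset P_0\}\]
contains $\gamma^m$ for every $\gamma\in\mathfrak c$. \\

We claim that $JO_I=O_I$. The $B_w$-module $\e I$ is simple with endomorphism ring $\C$. By the density theorem, $JO_I=V\otimes\e I$ for a $B_z$-submodule $V\subset A$. Suppose that $V\neq A$. By Proposition~\ref{PropSocle}(1), applied to $H_{1/\kappa}(S_a)$, all elements of $V$ vanish at some point $z^\circ$. Choose a non-zero $f\in\e I$ and a general point $w^\circ$. Lemma~\ref{LemConductor} gives a $\gamma\in\mathfrak c$ which is non-zero at $(z^\circ,w^\circ)$. Then $\gamma^mf\in JO_I$ is non-zero at this point, a contradiction. Finally, Corollary~\ref{CorTensor} yields
\[Q_I=PO_I=PJO_I\subset P_0O\subset M.\qedhere\]
\end{proof}

\section{Hilbert series of the ideal}\label{Character}

\begin{prop}\label{PropCharacter}
The Hilbert series of $Q_I$ is $G^{r,s}_{a,b}$.
\end{prop}

We will reduce to standard modules and compute an Euler characteristic. We first construct the complex. For a parameter $t$, let $v(t)$ be the derivation of $A$ that sends $\sum_iz_i^k$ to $kt^{k-1}$ for $1\leq k\leq a$. It is a polynomial in $t$ of degree less than $a$, and $v(z_i)=\partial_{z_i}$ on $A$. By interpolation,
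\begin{equation}\label{Derivation}
v(t)\,\pi(u)=-\frac{\pi(u)-\pi(t)}{u-t}.
\end{equation}
The elements $\nabla_j:=D_j-\kappa v(w_j)$ of $\mathcal D(A)\otimes H$ commute with each other, because the right side of~\eqref{Commutator} is symmetric in $j$ and $k$. From~\eqref{Commutator} and~\eqref{Derivation}, we get for $j\neq k$ that
\begin{equation}\label{Nabla}
[\nabla_j,\pi(w_k)]=\kappa\,\frac{\pi(w_j)-\pi(w_k)}{w_j-w_k}\,(1+\tau_{jk}).
\end{equation}
Let $\Omega$ be the exterior algebra on generators $\eta_1,\ldots,\eta_b$. For a left $\mathcal D(A)\otimes H$-module $V$, we define
\[C(V):=\Big((V\otimes\Omega)\Big/\sum_j\pi(w_j)V\otimes\eta_j\Omega\Big)^{S_b},\qquad\mathrm d:=\sum_j\nabla_j\otimes\eta_j,\]
graded cohomologically by the degree in the $\eta_j$. To see that $\mathrm d$ is well defined, note that the invariants of the subspace by which we divide are spanned by symmetrizations of elements $\pi(w_1)x\otimes\eta_1\eta$, with $\eta$ a monomial. Modulo this subspace, $\mathrm d$ sends such an element to $\sum_{j\neq1}[\nabla_j,\pi(w_1)]x\otimes\eta_j\eta_1\eta$. By~\eqref{Nabla}, $\tau_{1j}$ acts by $-1$ on the $j$th term, so its symmetrization is zero. \\

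In particular, $C(E)$ is a complex of finitely generated right $\widetilde B$-modules.

\begin{lem}\label{LemAcyclic}
We have $H^0(C(E))=\widetilde P$, and $H^n(C(E))=0$ for $n>0$.
\end{lem}

\begin{proof}
An element $F\in O$ is quasi-invariant if and only if $\pi(w_j)$ divides $\nabla_jF$ for all $j$. By Lemma~\ref{LemRegular}, an operator $\theta\in C^0(E)=\widetilde B$ thus lies in $\widetilde P$ if and only if $\nabla_j\theta\in\pi(w_j)E$ for all $j$. This is the first statement. The second is trivial for $a=0$, so let $a\geq1$. \\

Put $S:=\gr E$ and $\ell_j:=\omega_j-\kappa\,\sigma(v(w_j))$. The $\pi(w_j)$ form a regular sequence in $S$. Hence, $\gr C(E)$ is the invariant part of the tensor product over $S$ of the complexes
\[S\xrightarrow{\ \ell_j\ }S/(\pi(w_j)),\qquad j=1,\ldots,b.\]
Outside $\widetilde Z:=\bigcup_j\{\pi(w_j)=\ell_j=0\}$, each of these maps is surjective with locally free kernel. Since the terms are Tor-independent, the tensor product has no higher cohomology there. So for $n>0$, the characteristic variety of $H^n(C(E))$ lies in the image of $\widetilde Z$. \\

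If it is not empty, take a component $Y$ as in Lemma~\ref{LemGabber}, on which $\pi(w_j)=\ell_j=0$. Let $\bar w,\bar\omega$ be the averages of $w_j,\omega_j$ over $\Gamma_Y$, let $n_2$ be the size of the orbit of $j$, and put $\bar\ell:=\bar\omega-\kappa\,\sigma(v(\bar w))$. Both $\bar\ell$ and $\pi(\bar w)$ vanish on $Y$. Differentiating~\eqref{Derivation} $k$ times with respect to $u$ at $u=t$, we find
\[\{\bar\ell,\pi^{(k)}(\bar w)\}=\Big(\frac1{n_2}+\frac\kappa{k+1}\Big)\pi^{(k+1)}(\bar w).\]
By induction, all $\pi^{(k)}(\bar w)$ vanish on $Y$. This is impossible because $\pi^{(a)}=a!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCharacter}]
For $M$ in category $\mathcal O$, put $\Phi(M):=P\otimes_B(A\otimes\e M)$. As $P$ is a graded direct summand of a free module of finite rank, $\Phi$ is an exact functor to graded spaces with finite-dimensional pieces. Corollary~\ref{CorTensor} gives $\Phi(I)=Q_I$. By Proposition~\ref{PropSocle}(4), it suffices to show that the Hilbert series of $\Phi(\Delta(\mu))$ is
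\begin{equation}\label{Standard}
\frac{q^{\kappa(\binom b2-\ct(\mu))}}{(q)_a}\,s_\mu(1,q^{a+1},q^{a+2},\ldots).
\end{equation}

Let $V:=A\otimes\Delta(\mu)$. We have $E\otimes_{\widetilde B}\e V=V$, and hence $C(E)\otimes_{\widetilde B}\e V=C(V)$. The term $C^n(E)$ is a direct summand of $E/\sum_{j\leq n}\pi(w_j)E$. The Koszul complex of $\pi(w_1),\ldots,\pi(w_n)$ on $E$ is a projective resolution of this right $\widetilde B$-module. Tensoring it with $\e V$ gives the Koszul complex on $V$, which has no higher homology because $V$ is free over $A[w]$. So $C(V)$ computes the derived tensor product of $C(E)$ and $\e V$. By Lemma~\ref{LemAcyclic} and Corollary~\ref{CorTensor}, its cohomology is concentrated in degree $0$ and equals $\widetilde P\otimes_{\widetilde B}\e V=\Phi(\Delta(\mu))$. \\

We give each $\eta_j$ internal degree $1$, so that $\mathrm d$ preserves the degree. The graded Euler characteristic of $C(V)$ is the average over $S_b$ of the graded supertraces on the space before taking invariants. Each $k$-cycle of a permutation contributes the factor
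\[\frac{1-q^k(1-q^{ak})}{1-q^k}=1+q^{(a+1)k}+q^{(a+2)k}+\cdots.\]
Indeed, the variables $w_j$ in the cycle give $(1-q^k)^{-1}$, and either none or all of the corresponding $\eta_j$ occur. In the second case, they give $-q^k$, and the relations $\pi(w_j)$ give $1-q^{ak}$. The remaining factors are the character of $\mu$, the series $1/(q)_a$ of $A$, and the degree shift of $\Delta(\mu)$. The Frobenius formula now gives~\eqref{Standard}.
\end{proof}

\section{Hilbert series of coincident root loci and of reduced arc schemes}\label{Series}

We return to arbitrary coprime $r,s\geq1$. By Theorem~\ref{ThmIdeal} and Proposition~\ref{PropCharacter},
\begin{equation}\label{Key}
\varphi_{a,b}(K^-_{a,b})=\varphi_{a,b}(K_{a+s,b-r})\quad\text{has Hilbert series }G^{r,s}_{a,b}
\end{equation}
if $r\geq2$. This also holds if $r=1$. Indeed, for $b\geq1$ we then have $K_{a+s,b-1}\subset K_{a,b}$ and $G^{1,s}_{a,b}=0$, while for $b=0$ the space is $A$ and $G^{1,s}_{a,0}=1/(q)_a$.

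\begin{theo}\label{ThmMain}
Let $r,s\geq1$ be coprime, let $a,b\geq0$, and define $G^{r,s}_{a,b}$ by~\eqref{DefG}. The Hilbert series of the algebra $N_{a,b}$ of deformed Newton sums is
\[h_{a,b}=\sum_{j=0}^{\lfloor b/r\rfloor}G^{r,s}_{a+js,\,b-jr}-\sum_{j=1}^{\lfloor b/r\rfloor}G^{s,r}_{b-jr,\,a+js}.\]
This is the Hilbert series of the coincident root locus of type $((kr)^a,(ks)^b)$ for every $k\geq1$.
\end{theo}

\begin{proof}
If $b<r$, then $K_{a+s,b-r}=\Lambda$, and~\eqref{Key} gives $h_{a,b}=G^{r,s}_{a,b}$. Let $b\geq r$. The algebra $\Lambda/(K_{a,b}\cap K_{a+s,b-r})$ maps onto $N_{a+s,b-r}$ with kernel isomorphic to $\varphi_{a,b}(K_{a+s,b-r})$. It also maps onto $N_{a,b}$ with kernel isomorphic to $\varphi_{a+s,b-r}(K_{a,b})$. We apply~\eqref{Key} to the first kernel, and the same statement with the two kinds of roots exchanged to the second. This gives
\begin{equation}\label{Recursion}
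h_{a,b}+G^{s,r}_{b-r,\,a+s}=h_{a+s,b-r}+G^{r,s}_{a,b},
\end{equation}
and the formula follows by induction on $b$. Multiplying both multiplicities by $k$ does not change the algebra generated by the power sums of the roots.
\end{proof}

\begin{ex}
\begin{enumerate}
\item If $b<r$, only $\mu=(b)$ occurs in~\eqref{DefG}, and $h_{a,b}$ is the generic series~\eqref{Generic}.
\item If $r=2$, only $\mu=(1^b)$ occurs. For $b\geq1$, we obtain
\[G^{2,s}_{a,b}=\frac{q^{s\binom b2}}{(q)_a}\bigg(\frac{q^{b(a+1)+\binom b2}}{(q)_b}+\frac{q^{(b-1)(a+1)+\binom{b-1}2}}{(q)_{b-1}}\bigg).\]
Take $s=1$. By~\eqref{Recursion}, the ideal of the polynomials of degree $n$ with two double roots has Hilbert series
\[G^{2,1}_{0,n}+G^{2,1}_{1,n-2}=\frac{q^{n(n-1)}}{(q)_n}+\frac{q^{(n-1)(n-2)}}{(q)_1(q)_{n-2}}+\frac{q^{(n-1)(n-3)}}{(q)_1(q)_{n-3}}.\]
This agrees with the formula of~\cite{KMSV}.
\item For three double roots and two triple roots, we have $h_{3,2}=G^{2,3}_{3,2}+G^{2,3}_{6,0}-G^{3,2}_{0,6}$, where
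\[G^{3,2}_{0,6}=\big(q^{12}s_{(2^3)}-q^{16}s_{(2,1^4)}+q^{20}s_{(1^6)}\big)(1,q,q^2,\ldots).\]
This simplifies to
\[h_{3,2}=\frac1{(q)_3}\Big(1+\frac{q^4}{(q)_1}+\frac{q^8}{(q)_2}\Big)-\frac{q^{11}(1+q^2+q^3+q^6)}{(q)_2}.\]
The first term is~\eqref{Generic}, so the generic formula first fails in degree $11$.
\end{enumerate}
\end{ex}

We finish with arcs. Put $x(t)=\sum_{i\geq0}x_it^i$ and $y(t)=\sum_{i\geq0}y_it^i$. Let $\mathcal J$ be the quotient of $\C[x_i,y_i;i\geq0]$ by the radical of the ideal generated by the coefficients of $y(t)^r-x(t)^s$. It is the coordinate ring of the reduced arc scheme of the curve $y^r=x^s$. We give $x_i$ the bidegree $(r,i)$ and $y_i$ the bidegree $(s,i)$.

\begin{theo}\label{ThmArcs}
For all coprime $r,s\geq1$, the bigraded Hilbert series of $\mathcal J$ is
\[\sum_{d,n\geq0}\dim\mathcal J_{d,n}\,T^dq^n=\sum_{a,b\geq0}T^{ra+sb}\,G^{r,s}_{a,b}.\]
Setting $T=q$ gives the Hilbert series of the reduced scheme of arcs centered at the origin, graded by $\deg x_i=\deg y_i=i$.
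\end{theo}

\begin{proof}
Over any field extension of $\C$, each arc has the form $(u(t)^r,u(t)^s)$ with $u(t)=\sum_iu_it^i$. So $\mathcal J$ is the subalgebra of $\C[u_0,u_1,\ldots]$ generated by the coefficients of $u(t)^r$ and $u(t)^s$. As in~\cite{FS}, the map $\ell\mapsto\ell(u(t_1)\cdots u(t_d))$ identifies the graded dual of the space of forms of degree $d$ in the $u_i$ with $\C[t_1,\ldots,t_d]^{S_d}$. A functional kills all products of $a$ of the $x_i$ and $b$ of the $y_i$, where $ra+sb=d$, exactly when the corresponding symmetric polynomial vanishes on the locus of type $(r^a,s^b)$. Hence, the graded dual of $\bigoplus_n\mathcal J_{d,n}$ is
\[\Lambda\Big/\bigcap_{ra+sb=d}K_{a,b}.\]
Consecutive solutions of $ra+sb=d$ differ by $(s,-r)$. So the ideals $K^-_{a,b}$ filter this algebra with successive quotients $\varphi_{a,b}(K^-_{a,b})$, and~\eqref{Key} gives the formula. Finally, the arcs centered at the origin are those with $u(t)=t\tilde u(t)$. This shifts the indices of the $x_i$ by $r$ and those of the $y_i$ by $s$, which amounts to setting $T=q$.
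\end{proof}

\end{document}
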